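# On detecting oscillations governed by unknown recurrences with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe $N$ samples of a signal in white Gaussian noise. The signal is known only to satisfy some linear recurrence of order $d$ whose coefficients are polynomials in time of degree $k$. The case $k=0$ covers the sums of harmonic oscillations studied by Juditsky and Nemirovski, where tractable procedures exploit shift invariance. For $k\ge1$ this invariance is lost, and both the energy test and the windowed periodogram need signal energy of about $N^{1/2}$. For every fixed $\epsilon>0$ we give a test that runs in time $N^{O(1/\epsilon)}$ and detects every such signal of energy at least $N^{\epsilon}(d+k+\ln N)^{O(\ln(2/\epsilon))}$. We also give a polynomial-time estimator with squared error of the same order, up to logarithms of the signal norm. Nothing is assumed about characteristic roots, turning points, singularities or stability. The test rests on an inverse theorem: every solution has a fraction about $N^{-1/(r+1)}$ of its energy along a single chirp of degree $r$. The exponent $1/(r+1)$ is exact.

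## 1. Introduction

Let a signal $x=(x_0,\dots,x_{N-1})$ be observed as
$$y=x+\xi,\qquad \xi\sim\mathcal N(0,I_N). \tag{1}$$
Suppose we know only that $x$ solves *some* equation
$$c_0(t)x_t+c_1(t)x_{t+1}+\dots+c_d(t)x_{t+d}=0,\qquad 0\le t<N-d, \tag{2}$$
where $c_0,\dots,c_d$ are polynomials of degree at most $k$, not all zero. We write $\mathcal S_{d,k}$ for the set of these signals and consider two tasks.

- *Detection:* decide whether $x$ lies in a known nuisance subspace or at Euclidean distance at least $\rho$ from it.
- *Recovery:* estimate $x$ with small squared error.

The class is described by a number of parameters that does not grow with $N$, so one hopes for $\rho^2$ and a squared error that hardly grow with $N$ either. An exhaustive search over the equations has cost exponential in $(d+1)(k+1)$. The question is what can be done in time polynomial in $N$, $d$ and $k$.

For constant coefficients the question goes back to Nemirovski [17] and is well understood. Juditsky and Nemirovski [14] proved that the maximum of the periodogram detects every sum of $d$ harmonic oscillations, whatever the frequencies. Recovery by adaptive filtering was developed in [8, 13, 10]. Ostrovskii [18] obtained a tractable estimator and test for $\mathcal S_{d,0}$ whose squared error and detection energy are $d$ times logarithmic factors. A parallel line of work treats Fourier-sparse signals without a frequency gap [5, 3]. All these results use the shift invariance of the solution space.

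Variable coefficients are a classical model of nonstationary oscillations [9], and the solutions of (2) are the P-recursive sequences of [19]. The frequency of a solution can sweep across the spectrum, so that it stays within one Fourier bin only on windows of length about $\sqrt N$. The windowed periodogram then needs energy $N^{1/2-o(1)}$ (Proposition 4.1). The energy test, which ignores all structure, already succeeds at order $N^{1/2}$. Chirplet methods [16, 4] can follow a moving frequency, but they are built around a single component with a regular phase. A solution of (2) can have many components, which may cross, merge, reflect at turning points and cancel. We know of no earlier polynomial-time procedure that improves on the exponent $1/2$ over $\mathcal S_{d,k}$.

We show that the following test brings the exponent arbitrarily close to zero.

> Fix a degree $r$. Correlate the observations with polynomial-phase signals of degree $r$ on all subintervals, and let $\|y\|_{[r]}$ be the largest normalized correlation. Minimize $\|y-z\|_{[r]}$ over the nuisances $z$. Declare a signal if the minimum exceeds the level attained by noise alone.

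The test involves $N^{O(r)}$ correlations and does not depend on $d$ or $k$. Put $L=d+k+\ln N$. For $r\le\ln N$, Theorem 3.2 shows that its risk is at most $\alpha$ once
$$\rho^2\ \ge\ N^{2/(r+1)}\,L^{O(\ln(r+1))}\ln(1/\alpha).$$
Theorem 3.3 gives an estimator with a comparable guarantee.

The following remarks put these results in perspective.

**A.** The bounds hold uniformly over all equations (2). The bound for the test does not involve the amplitude of the signal, and the bound for the estimator involves only its logarithm.

**B.** The test rests on Theorem 3.1, which says that every $x\in\mathcal S_{d,k}$ correlates with one chirp. It plays the role that Proposition 6.1 of [14] plays for harmonic oscillations. We use the Euclidean norm in place of the uniform norm of [14] because $\mathcal S_{d,1}$ contains unit spikes.

**C.** In outline, the proof runs as follows. Inside a time-frequency box of area $A$, a solution is concentrated near the zeros of the symbol $\sum_jc_j(t)z^j$, on a set of area about $\sqrt A$. We cover this set by tubes along polynomial curves and straighten each tube by demodulation. The demodulated signal again satisfies a recurrence, so the argument can be repeated, and the area drops as $N,N^{1/2},N^{1/4},\dots$

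**D.** Several ingredients are borrowed. Concentration near the zeros of the symbol is microlocal elliptic regularity [11]. Repeated localization in phase space is in the spirit of [7]. Covering algebraic curves by polynomial pieces follows Yomdin [22]; see also [2]. Multiscale scanning is standard [1], and our estimator uses the greedy set-cover argument [12]. What is new is an iteration whose cost per step is polynomial in $d$ and $k$ for every equation, together with its statistical consequences.

**E.** Some questions remain open. Our powers of $L$ are large, and for $k=0$ the bounds of [14, 18] are much better. Taking $r\approx\ln N$ gives the rate $L^{O(\ln\ln N)}$, but in quasi-polynomial time. We do not know whether a polynomial-time method can avoid the factor $N^\epsilon$.

Section 2 sets up the problems. Section 3 states the upper bounds and Section 4 the lower bounds. Proofs are in Section 5, with two technical lemmas deferred to the Appendix.

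## 2. Problem description

Throughout, $N\ge2$, $d\ge1$ and $k\ge0$. Elements of $\mathcal S_{d,k}$ and the coefficients in (2) may be complex, while the signal in (1) is real. We write $\langle x,v\rangle=\sum_tx_t\bar v_t$ and $\|\cdot\|$ for the Euclidean norm. The letter $C$ denotes absolute constants.

The class $\mathcal S_{d,k}$ is a union of subspaces. It is closed under addition in the following sense, which is a standard fact (see [15]).

**Lemma 2.1.** $\mathcal S_{d,k}+\mathcal S_{d,k}\subset\mathcal S_{3d,4k}$.

*Proof.* Let $\mathcal L_1,\mathcal L_2$ be the difference operators that annihilate the two summands. We look for operators $\mathcal U,\mathcal V$ of order at most $2d$ and degree at most $3k$ with $\mathcal U\mathcal L_1=\mathcal V\mathcal L_2$. This gives $(3d+1)(4k+1)$ homogeneous linear equations in $2(2d+1)(3k+1)$ unknowns, so there is a nonzero solution. Difference operators with polynomial coefficients have no zero divisors. Hence $\mathcal U\mathcal L_1\ne0$, and it annihilates the sum for $0\le t<N-3d$. ∎

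The classes $\mathcal S_{d,k}$ include the following signals.

- All sums of exponential polynomials, for $k=0$.
- Hypergeometric chirps, classical orthogonal polynomials as functions of their degree, and Bessel sequences $J_t(a)$, including their turning points.
- Signals that switch between solutions at unknown times. It suffices to multiply (2) by a polynomial that vanishes near those times.
- Sums of $p$ signals from $\mathcal S_{d,k}$ with arbitrary amplitudes. By Lemma 2.1 these lie in $\mathcal S_{3p^2d,\,4p^2k}$.

Let $Z\subset\mathcal S_{d,k}\cap\mathbb R^N$ be a known linear subspace of *nuisances*. Examples are $\{0\}$ and the span of harmonic oscillations with known frequencies, as in [14]. The hypotheses are
$$H_0:\ x\in Z,\qquad\qquad H_1(\rho):\ x\in Z+\mathcal S_{d,k}\ \text{ and }\ \min_{z\in Z}\|x-z\|\ge\rho .$$
The *risk* of a test is the larger of its two worst-case error probabilities. We call $\rho$ a valid *resolution* at level $\alpha\in(0,1/2)$ if the risk is at most $\alpha$.

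Running times count exact arithmetic operations, comparisons and evaluations of elementary functions.

## 3. Basic test and upper resolution bounds

A *chirp of degree $r$* is a unit vector supported on an interval $\{t_1,\dots,t_1+H-1\}\subset\{0,\dots,N-1\}$, where it equals
$$\psi_t=H^{-1/2}\exp\Big\{\imath\sum_{j=1}^r\theta_j\Big(\frac{t-t_1}{H}\Big)^j\Big\},\qquad \theta_j\in[-\pi H,\pi H].$$
Let $\Psi_r$ be the set of chirps for which all $2r\theta_j$ are integers. Then $|\Psi_r|\le N^2(14rN)^r$. Define
$$\|x\|_{[r]}=\max_{\psi\in\Psi_r}|\langle x,\psi\rangle|,\qquad q=\sqrt{2\ln(2|\Psi_r|/\alpha)}.$$
The *basic test* rejects $H_0$ if and only if
$$\min_{z\in Z}\|y-z\|_{[r]}>q .$$
The minimum is a convex program, and for $Z=\{0\}$ no optimization is needed.

**Theorem 3.1.** *Let $L=d+k+\ln N$. For all integers $r,J\ge1$ and all $x\in\mathcal S_{d,k}$,*
$$\|x\|^2\ \le\ N^{\frac1{r+1}+2^{-J}}\,L^{CJ}\,\|x\|_{[r]}^2 .$$

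**Theorem 3.2.** *With the same $L$, the risk of the basic test is at most $\alpha$ whenever, for some integer $J\ge1$,*
$$\rho^2\ \ge\ N^{\frac1{r+1}+2^{-J}}\,L^{CJ}\,q^2 .$$

The choice $J=\lceil\log_2(r+1)\rceil$ gives the bound stated in the Introduction. For fixed $d,k,r,\alpha$, the choice $J\approx\log_2\ln N$ gives $\rho^2=N^{1/(r+1)+o(1)}$.

**Theorem 3.3.** *Let $R\ge1$ and $L=d+k+\ln(NR)$, and let $2\le r\le L$ be an integer. There is an estimator $\hat x(y)$, computable in $(NL)^{O(r)}$ operations, with the following property. For every $x\in\mathbb R^N$, every $x^0\in\mathcal S_{d,k}$ with $\|x^0\|\le R$ and every $\alpha\in(0,1/2)$, with probability at least $1-\alpha$,*
$$\|\hat x-x\|^2\ \le\ N^{2/r}\,L^{C\ln r}\,\big(\ln(1/\alpha)+\|x-x^0\|^2\big).$$

The estimator is described in Section 5.4. It neither identifies the equation nor depends on $\alpha$.

## 4. Lower resolution bounds

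The class $\mathcal S_{d,k}$ contains the polynomials of degree below $d$. It also contains the vectors supported on any $k$ given points. For large $R$, no estimator can therefore have worst-case mean squared error of smaller order than $\min\{N,d+k\}$. Likewise, no test can have $\rho^2\to0$. So some power of $d+k$ is unavoidable in Theorem 3.3, and the power of $N$ in our bounds is optimal up to $\epsilon$.

The dependence on the degree $r$ is exact for the basic test.

**Proposition 4.1.** *For every $r\ge1$ there is $c_r>0$ such that, for all large $N$, some real $x\in\mathcal S_{3,4}$, $x\neq0$, satisfies*
$$\|x\|^2\ge c_rN^{1/(r+1)}\|x\|_{[r]}^2 .$$
*If $Z=\{0\}$, $d\ge3$, $k\ge4$ and $\alpha\le1/4$, every valid resolution of the basic test satisfies $\rho^2\ge c_rN^{1/(r+1)}/q^2$.*

For $r=1$ the basic test is the periodogram maximized over all windows. It thus needs energy $N^{1/2-o(1)}$.

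## 5. Proofs

### 5.1. Preliminaries

All vectors are extended by zero to $\ell_2(\mathbb Z)$. Let $L\ge d+k+\ln N$, and fix integers $1\le m,J\le L$. Put $\Lambda=\lceil C_*L^2\rceil$, where $C_*$ is a large absolute constant. We freely use
$$C(d+k+m+J\ln\Lambda+\ln N)\le\Lambda .$$
Set
$$n=\Lambda^2,\quad D=\Lambda^4,\quad\kappa=\Lambda^5,\quad M=\Lambda^{10},\quad A_l=\Lambda^{32}N^{2^{-l}},\quad\bar N=\lceil A_0/\pi\rceil .$$
Note that $A_{l+1}=\Lambda^{16}\sqrt{A_l}$.

**Boxes.** A *box of level* $l\in\{0,\dots,J\}$ is a triple $Q=(t_0,h,P)$ of the following kind.

- The center $t_0$ is an integer with $|t_0|\le l\bar N$.
- The half-length is $h=2^aA_l/\pi\le\bar N$ for an integer $a\ge0$.
- The phase $P$ is a real polynomial with $P(t_0)=0$ and
$$P'(t)=\sum_{j<m}p_j\Big(\frac{t-t_0}{2h}\Big)^j,\qquad m\bar Np_j\in\mathbb Z,\qquad\sum_j|p_j|\le C_1l .$$

The absolute constant $C_1$ is fixed in Lemma 5.2 and does not depend on $C_*$. There are $(NL)^{O(m)}$ boxes in all. The *bandwidth* and *window length* of $Q$ are
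$$\beta=A_l/h\le\pi,\qquad s=h/\sqrt{A_l}.$$
They satisfy
$$\beta s=\sqrt{A_l}\ge\Lambda^{16},\qquad s\ge\Lambda^{16}/\pi,\qquad 1/s=\beta s/h. \tag{3}$$

**Wave packets.** Let $w_s(t)$ be the multiple of $(1-t^2/s^2)_+^{n+1}$ with $w_s\ge0$ and $\sum_{t\in\mathbb Z}w_s(t)^2=1$. It belongs to $C^n(\mathbb R)$. Markov's inequality $\max|p'|\le(\deg p)^2\max|p|$ on $[-1,1]$ gives
$$|w_s^{(j)}|\le(\kappa/s)^j,\qquad0\le j\le n. \tag{4}$$
Since $(1-v^2)^{n+1}\ge3/4$ for $|v|\le1/(2\sqrt{n+1})$, we also have $\max w_s^2\le C\Lambda/s$.

Let $\Omega=(2\pi/\bar N)\mathbb Z\cap(-\pi,\pi]$. For $c=(\tau,\omega)\in\mathbb Z\times\Omega$ define
$$g_c(t)=\bar N^{-1/2}\,w_s(t-\tau)\,e^{\imath(P(t)+\omega t)} .$$
By Parseval's identity, $\sum_c|\langle v,g_c\rangle|^2=\|v\|^2$ for all $v\in\ell_2(\mathbb Z)$.

The *cells* of $Q$ are the $c$ with $|\tau-t_0|\le h$ and $|\omega|\le\beta$. We write $c\in Q$ for these and put $S_Q=\sum_{c\in Q}g_cg_c^*$. Then $0\preceq S_Q\preceq I$. The number of cells satisfies
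$$|Q|\le2A_l\bar N\le e^{\Lambda/2},\qquad\operatorname{Tr}S_Q=|Q|/\bar N\le2A_l. \tag{5}$$
There is one box $Q_0$ of level $0$. It has $\beta=\pi$ and $h\ge N+s$, so $S_{Q_0}x=x$ for $x\in\mathbb C^N$.

For boxes $Q,T$ of levels $l,l+1$, let
$$Q[T]=\{c\in Q:\ \|g_c-S_Tg_c\|\le e^{-\Lambda}\},$$
where the $g_c$ are the packets of $Q$. Parseval's identity and (5) give, for all $x$ and $v$,
$$\Big(\sum_{c\in Q[T]}|\langle x,g_c\rangle-\langle v,g_c\rangle|^2\Big)^{1/2}\le\|S_Tx-v\|+e^{-\Lambda/2}\|x\|. \tag{6}$$

All three theorems follow from the next statement.

**Proposition 5.1.** *Let $x\in\mathcal S_{d,k}$, and let $Q$ be any box of level $l<J$. There are at most*
$$K_l=\Lambda^{35}N^{2^{-l-1}/m}$$
*boxes $T$ of level $l+1$ such that the cells of $Q$ lying in none of the sets $Q[T]$ satisfy $\sum_c|\langle x,g_c\rangle|^2\le e^{-\Lambda}\|x\|^2$.*

*Proof.* **1°. The symbol.** Multiply (2) by $\prod_u(t-u)$, where $u$ runs over $\{-d,\dots,-1\}\cup\{N-d,\dots,N-1\}$. The extended sequence $x$ then satisfies the equation for all $t\in\mathbb Z$. Shifting the arguments of the coefficients, we get polynomials $b_j$ of degree at most $k+2d$, not all zero, with $\sum_jb_j(t+j)x_{t+j}=0$ on $\mathbb Z$. Equivalently,
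$$\sum_tx_t\sum_{j=0}^db_j(t)f(t-j)=0\quad\text{for every finitely supported }f. \tag{7}$$

Put $\delta_j(t)=P(t)-P(t-j)$ and $E(v)=\sum_{p<\Lambda^3}v^p/p!$. For real $t$ with $|t-t_0|\le2h-d$ we have $|\delta_j(t)|\le\Lambda^2$. Hence
$$|e^{\imath\delta_j(t)}-E(\imath\delta_j(t))|\le e^{-\Lambda^3}. \tag{8}$$
The *symbol*
$$a(t,z)=\sum_{j=0}^db_j(t)\,E(\imath\delta_j(t))\,z^j$$
is therefore a nonzero polynomial. Its total degree is at most $D$.

Call a cell $(\tau,\omega)\in Q$ *characteristic* if $a$ has a complex zero $(t,z)$ with
$$|t-\tau|\le Ms,\qquad|ze^{-\imath\omega}-1|\le M/s. \tag{9}$$

**Lemma 5.1.** *If $c\in Q$ is not characteristic, then $|\langle x,g_c\rangle|\le2e^{-\Lambda}\|x\|$.*

The proof is in the Appendix.

**2°. Tubes.** A *tube* is a quadruple $(t_1,\lambda,\vartheta,\gamma)$. Here $t_1$ is an integer with $|t_1-t_0|\le h$, and $\vartheta(t)=\sum_{j<m}\vartheta_j(t-t_1)^j$ is a real polynomial. We require
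$$s\le\lambda\le\frac h{200},\qquad\gamma\ge\frac1s,\qquad\lambda\gamma\le C_2M\sqrt{A_l},\qquad\sum_j|\vartheta_j|(16\lambda)^j\le C_1. \tag{10}$$
The tube *contains* $(\tau,\omega)$ if $|\tau-t_1|\le\lambda$ and $|\omega-\vartheta(t)|\le\gamma$ for all complex $t$ with $|t-\tau|\le2s$.

**Lemma 5.2.** *For suitable absolute constants $C_1,C_2$, the characteristic cells are contained in at most $K_l$ tubes.*

*Proof.* We use Schottky's theorem [6, Chapter XII] in the following form. If $f$ is analytic in the unit disc and omits the values $0$ and $1$, then $\max_{|\zeta|\le1/2}|f|$ is bounded by an increasing function of $\min_{|\zeta|\le1/2}|f|$.

*(a) The singular set.* Let $a^\flat$ be the product of the distinct irreducible factors of $a$ other than $z$. Choose $v_1\in[-\beta,-\beta/2]$ and $v_2\in[\beta/2,\beta]$ such that neither $a^\flat(\cdot,e^{\imath v_1})$ nor $a^\flat(\cdot,e^{\imath v_2})$ vanishes identically. Let $\Sigma\subset\mathbb C$ consist of the zeros of these two polynomials and the zeros of the leading coefficient, the constant term and the discriminant of $a^\flat$ as a polynomial in $z$. (The discriminant is omitted if the degree in $z$ is below $2$.) None of these polynomials vanishes identically, so $|\Sigma|\le6D^2$.

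On a disc that avoids $\Sigma$, the nonzero roots of $a(t,\cdot)$ are $e^{\imath\phi(t)}$ for at most $D$ analytic functions $\phi$, each defined modulo $2\pi$. Every determination of every such $\phi$ omits the values $v_1$ and $v_2$.

*(b) Cutting the time axis.* Put $F=A_l^{1/(2m)}$. For integers $\tau$ with $|\tau-t_0|\le h$, let $\ell(\tau)=\min\{h,\operatorname{dist}(\tau,\Sigma)\}$.

Let $\ell$ run through those of the numbers $h,h/2,h/4,\dots$ that are at least $200Ms$. By (3) there is at least one such number, and there are at most $\Lambda$. The set $\{\tau:\ell\le\ell(\tau)<2\ell\}$ is covered by $|\Sigma|+1$ intervals of length $4\ell$. Cut it into $O(D^2F)$ *regular pieces* of diameter at most
$$\lambda=\max\{s,\ \ell/(200F)\}\le\ell/200 .$$

The remaining $\tau$ lie within $400Ms$ of $\Sigma$. Cut them into $O(D^2M)$ *exceptional pieces* of diameter at most $s$. In each nonempty piece pick a point $t_1$.

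For an exceptional piece, the tube $(t_1,s,0,\beta)$ satisfies (10) by (3). It contains all cells of $Q$ over that piece.

*(c) Regular pieces.* The disc $|t-t_1|<\ell$ avoids $\Sigma$. Let $(\tau,\omega)$ be a characteristic cell over the piece, and let $(t^*,z^*)$ be a zero as in (9). Then $|t^*-t_1|\le\ell/100$. For some determination $\phi$,
$$|\phi(t^*)-\omega|\le2M/s\le\beta .$$
Thus $|\phi(t^*)|\le2\beta$. Schottky's theorem, applied to $(\phi-v_1)/(v_2-v_1)$, gives
$$|\phi(t)|\le C\beta\qquad\text{for }|t-t_1|\le\ell/2. \tag{11}$$
Since $\beta\le\pi$, only $O(D)$ determinations satisfy (11). We construct one tube for each.

Let $\phi^R(t)=\frac12\big(\phi(t)+\overline{\phi(\bar t)}\big)$. This function is analytic, is real on the real axis and satisfies (11). Let $\vartheta$ be its Taylor polynomial of degree $m-1$ at $t_1$. Cauchy's estimates give $|\vartheta_j|\le C\beta(2/\ell)^j$, which yields the last condition in (10). They also give $|\phi'|,|(\phi^R)'|\le C\beta/\ell$ for $|t-t_1|\le\ell/4$. Hence
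$$|\omega-\phi(\tau)|\le2M/s+CM\beta s/\ell .$$
Since $\omega$ and $\tau$ are real, the same bound holds for $|\omega-\phi^R(\tau)|$.

Now let $|t-\tau|\le2s$. Then $|\phi^R(t)-\phi^R(\tau)|\le C\beta s/\ell$. Also $|t-t_1|\le3\lambda$, so
$$|\phi^R(t)-\vartheta(t)|\le C\beta(6\lambda/\ell)^m\le C\beta\max\{6s/\ell,\ F^{-m}\}.$$
Here $F^{-m}=s/h\le s/\ell$, and $1/s\le\beta s/\ell$ by (3). Therefore
$$|\omega-\vartheta(t)|\le\gamma:=CM\beta s/\ell .$$
Finally, $\gamma\ge1/s$ and $\lambda\gamma\le CM\beta s=CM\sqrt{A_l}$. So $(t_1,\lambda,\vartheta,\gamma)$ is a tube containing the cell.

The total number of tubes is $O(\Lambda D^3F+D^2M)$, which is at most $\Lambda^{19}F\le K_l$. ∎

**3°. From tubes to boxes.**

**Lemma 5.3.** *For every tube there is a box $T$ of level $l+1$ such that $Q[T]$ includes all cells of $Q$ contained in the tube.*

The proof is in the Appendix. By Lemmas 5.2 and 5.3, at most $K_l$ sets $Q[T]$ cover all characteristic cells. By Lemma 5.1 and (5), the other cells contribute at most $4e^{-3\Lambda/2}\|x\|^2\le e^{-\Lambda}\|x\|^2$. This proves Proposition 5.1. ∎

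### 5.2. Proof of Theorem 3.1

We may assume $\|x\|=1$. We may also assume $J\le\lceil\ln N\rceil$, because $N^{2^{-J}}\le2$ for $J=\lceil\ln N\rceil$. Use the construction of Section 5.1 with $m=\lceil\ln N\rceil$. Then $\prod_{l<J}K_l\le e\Lambda^{35J}$.

**1°. Descent.** Let $W_l$ be the maximum of $\langle S_Qx,x\rangle$ over the boxes of level $l$, so that $W_0=1$. Apply Proposition 5.1, then (6) with $v=0$, and use $\|S_Tx\|^2\le\langle S_Tx,x\rangle$. This gives
$$W_l\le3K_l\,(W_{l+1}+e^{-\Lambda}).$$
Hence $1\le\Lambda^{36J}(W_J+Je^{-\Lambda})$, and so $W_J\ge\frac12\Lambda^{-36J}$.

By (5), some cell $(\tau,\omega)$ of some box $(t_0,h,P)$ of level $J$ satisfies
$$\Big|\sum_tx_t\,w_s(t-\tau)\,e^{-\imath\Phi(t)}\Big|^2\ge\frac{1}{4\Lambda^{36J}A_J},\qquad\Phi(t)=P(t)+\omega t. \tag{12}$$
Moreover, $|\Phi'|\le\Lambda$ on the complex disc $|t-t_0|\le2h$.

**2°. Lowering the degree.** Let $\Theta$ be the maximum of $|\langle x,\psi\rangle|$ over all chirps of degree $r$, on the grid or not. The restriction of a chirp to an initial segment of its support is, after normalization, again a chirp.

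The sum in (12) runs over an interval $U\subset\{0,\dots,N-1\}$ with $|U|\le2s+1$. Put $p=\Lambda\lceil N^{1/(r+1)}\rceil$. Cut $U$ into at most $p$ intervals $U_b$, each with at most $\lceil|U|/p\rceil$ points.

Consider one of them, with first point $t_1$ and $H\ge2$ points. Then $H\le2|U|/p$. Write
$$\Phi(t)=\sum_j\theta_j\Big(\frac{t-t_1}H\Big)^j .$$
The bound $|\Phi'|\le\Lambda$ holds on the disc of radius $4|U|$ about $t_1$. Hence $|\theta_j|\le\Lambda H(2p)^{1-j}$ for $j\ge1$. It follows that $|\theta_j|\le H$ for $j\ge2$, and
$$\sum_{j>r}|\theta_j|\le2\Lambda N/p^{r+1}\le2 .$$
At integer points we may reduce $\theta_1$ modulo $2\pi H$. So on $U_b$ the function $w_s(t-\tau)e^{\imath\Phi(t)}$ is an unnormalized chirp times a multiplier whose maximum and total variation are at most $C\max w_s$.

By Abel summation, the part of the sum in (12) over $U_b$ has modulus at most $C\max w_s\sqrt{|U_b|}\,\Theta$. This bound is trivial when $H=1$. Summing over $b$, we find that the left side of (12) is at most
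$$C\,(\max w_s^2)\,p\,|U|\,\Theta^2\le C\Lambda p\,\Theta^2 .$$
Therefore $1\le\Lambda^{CJ}N^{1/(r+1)+2^{-J}}\Theta^2$.

**3°. Passing to the grid.** Take a chirp that attains $\Theta$, and round its coefficients toward zero to multiples of $1/(2r)$. The phase changes by a function of total variation at most $1/2$. Abel summation gives $\Theta\le\|x\|_{[r]}+\Theta/2$, so $\Theta\le2\|x\|_{[r]}$. Since $\Lambda\le L^C$, the theorem follows. ∎

### 5.3. Proof of Theorem 3.2

For a complex unit vector $\psi$, the variable $|\langle\xi,\psi\rangle|^2$ is a convex combination of two squared standard normal variables. Hence, for $u>0$,
$$\operatorname{Prob}\{\|\xi\|_{[r]}>u\}\le2|\Psi_r|e^{-u^2/2}. \tag{13}$$
So $\|\xi\|_{[r]}\le q$ with probability at least $1-\alpha$. We argue on this event.

Under $H_0$, the choice $z=x$ shows that the test accepts.

Under $H_1(\rho)$, let $z\in Z$. Lemma 2.1 gives $x-z\in\mathcal S_{3d,4k}$, and $\|x-z\|\ge\rho$. If the constant in the assumption on $\rho$ is large enough, Theorem 3.1 yields $\|x-z\|_{[r]}\ge3q$. Thus $\|y-z\|_{[r]}\ge2q$ for every $z\in Z$, and the test rejects. ∎

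### 5.4. Proof of Theorem 3.3

Use Section 5.1 with the value of $L$ given in the theorem, $m=r$ and $J=\lceil\log_2r\rceil$. Then $R^2e^{-\Lambda/8}\le1$.

**1°. The estimator.** For every box $Q$ we compute an estimate $\hat x_Q$ of $S_Qx^0$, starting from level $J$. At level $J$, put $\hat x_Q=S_Qy$.

Let $Q$ have level $l<J$. Start with the set $U$ of all its cells, and repeat the following step $\lceil\Lambda K_l\rceil$ times.

> Choose a box $T$ of level $l+1$ that maximizes $\sum_{c\in U\cap Q[T]}|\langle\hat x_T,g_c\rangle|^2$. Set $\hat z_c=\langle\hat x_T,g_c\rangle$ for $c\in U\cap Q[T]$, and remove these cells from $U$.

Set $\hat z_c=0$ on the cells that remain, and let $\hat x_Q=\sum_{c\in Q}\hat z_cg_c$. The output $\hat x$ is the real part of $\hat x_{Q_0}$ restricted to $\{0,\dots,N-1\}$.

The cost is polynomial in $\bar N$ and in the number of boxes, hence $(NL)^{O(r)}$.

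**2°. The last level.** The map $\xi\mapsto\|S_Q\xi\|$ is $1$-Lipschitz. For a box of level $J$, its mean is at most $\sqrt{2A_J}$ by (5). There are at most $e^\Lambda$ boxes. By Gaussian concentration, with probability at least $1-\alpha$, all boxes of level $J$ satisfy
$$\|\hat x_Q-S_Qx^0\|\le\varepsilon_J:=\sqrt{2A_J}+\sqrt{2\Lambda+2\ln(1/\alpha)}+\|x-x^0\| .$$
The rest of the argument is deterministic.

**3°. Induction.** Suppose that $\|\hat x_T-S_Tx^0\|\le\varepsilon_{l+1}$ for all boxes $T$ of level $l+1$, where $\varepsilon_{l+1}\ge1$. Fix $Q$ of level $l$. Put $z_c=\langle x^0,g_c\rangle$ and $\varepsilon=2\varepsilon_{l+1}$. By (6), for every $T$,
$$\sum_{c\in Q[T]}|\langle\hat x_T,g_c\rangle-z_c|^2\le\varepsilon^2. \tag{14}$$
So the cells removed by the algorithm carry a total squared error of at most $\lceil\Lambda K_l\rceil\varepsilon^2$.

It remains to bound the energy of the cells that are never removed. At a given step, let
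$$W=\sum_{c\in U}|z_c|^2,\qquad\mu^2=\max_T\sum_{c\in U\cap Q[T]}|z_c|^2 .$$
Proposition 5.1 gives $W\le1+K_l\mu^2$. If $W\ge32K_l\varepsilon^2$, then $\mu^2\ge W/(2K_l)\ge16\varepsilon^2$. By (14), the coefficients $z_c$ removed at this step then have norm at least $\mu-2\varepsilon\ge\mu/2$. So $W$ decreases by at least $W/(8K_l)$.

Initially $W\le R^2$. At the end, therefore,
$$W\le\max\{32K_l\varepsilon^2,\ R^2e^{-\Lambda/8}\}=32K_l\varepsilon^2 .$$
The synthesis map $(z_c)\mapsto\sum_cz_cg_c$ is a contraction. Hence
$$\|\hat x_Q-S_Qx^0\|^2\le2\Lambda K_l\varepsilon^2=8\Lambda K_l\varepsilon_{l+1}^2=:\varepsilon_l^2 .$$

**4°. Conclusion.** Since $S_{Q_0}x^0=x^0$, we obtain
$$\|\hat x_{Q_0}-x^0\|^2\le\Lambda^{37J}N^{1/r}\varepsilon_J^2 .$$
We also have $A_J\le\Lambda^{32}N^{1/r}$ and $\|\hat x-x\|\le\|\hat x_{Q_0}-x^0\|+\|x^0-x\|$. The theorem follows. ∎

### 5.5. Proof of Proposition 4.1

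In this proof, constants may depend on $r$. Let
$$\zeta(t)=t+(r+1)N+\imath N,\qquad f(t)=2\operatorname{Im}\ln\Gamma(\zeta(t)).$$
The sequence $u_t=e^{\imath f(t)}$ satisfies $\overline{\zeta(t)}\,u_{t+1}=\zeta(t)u_t$. By Lemma 2.1, $x_t=\cos f(t)$ belongs to $\mathcal S_{3,4}$.

On $[0,N]$ we have $f'(t)=2\sum_{j\ge0}N|\zeta(t)+j|^{-2}=O(1)$ and
$$f^{(r+1)}(t)=2(-1)^{r+1}r!\sum_{j\ge0}\operatorname{Im}\,(\zeta(t)+j)^{-r-1}.$$
Since $0<(r+1)\arg(\zeta(t)+j)\le1$, all terms have the same sign. The first $N$ of them give $|f^{(r+1)}|\ge cN^{-r}$.

We use two estimates of van der Corput.

- If $G'$ is monotone and bounded on an interval, then $\sum_te^{\imath G(t)}$ over that interval equals a sum of $O(1)$ integrals $\int e^{\imath(G(t)-2\pi\nu t)}dt$, $\nu\in\mathbb Z$, plus $O(1)$ [21, Lemma 4.7].
- If $r\ge1$ and $|G^{(r+1)}|\ge\eta$, each such integral is $O(\eta^{-1/(r+1)})$ [20, Chapter VIII, Proposition 2].

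Let $P$ be the phase of a chirp of degree $r$ and length $H$, and put $G=\pm f-P$. On the support of the chirp, $G'$ is bounded and has at most $r$ intervals of monotonicity. So $\sum_te^{\imath G(t)}=O(N^{r/(r+1)})$. Consequently
$$|\langle x,\psi\rangle|^2\le\min\{H,\ O(N^{2r/(r+1)})/H\}=O(N^{r/(r+1)}).$$
The same estimates with $G=2f$ give $\|x\|^2\ge N/3$ for large $N$. This proves the first claim.

Now rescale $x$ so that $\|x\|_{[r]}=1/q$. Then $\|x\|^2\ge c_rN^{1/(r+1)}/q^2$. By (13) with $u=q-1/q$, the test rejects $H_0$ with probability at most $e\alpha$. Its error probability at $x$ is thus at least $1-e\alpha>\alpha$. ∎

## Appendix: Proofs of Lemmas 5.1 and 5.3

### Proof of Lemma 5.1

**1°. Coefficients of the symbol.** Let $c=(\tau,\omega)$, and write
$$a\big(\tau+Ms\,v_1,\ e^{\imath\omega}(1+Mv_2/s)\big)=\sum_{\mu,\nu}a_{\mu\nu}v_1^\mu v_2^\nu .$$
Only terms with $\nu\le d$ occur. By assumption, this polynomial has no zeros in the closed unit bidisc.

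Fix $|v_1|=|v_2|=1$ and restrict the polynomial to the line $\zeta\mapsto(\zeta v_1,\zeta v_2)$. The restriction has degree at most $D$ and no zeros with $|\zeta|\le1$. Its coefficient of $\zeta^p$ therefore has modulus at most $\binom Dp|a_{00}|$. Each $a_{\mu\nu}$ with $\mu+\nu=p$ is a Fourier coefficient of this quantity as a function of $(v_1,v_2)$. Hence
$$|a_{\mu\nu}|\le D^{\mu+\nu}|a_{00}|. \tag{15}$$

For real $t$ with $|t-\tau|\le2s$ and for $|z|=1$, (15) gives
$$|a(t,z)|\le|a_{00}|(2s)^d\sum_{p\ge0}(p+1)(2D/M)^p\le2(2s)^d|a_{00}| .$$
The coefficients of $a(t,\cdot)$ obey the same bound. By (8), $|E(\imath\delta_j(t))|\ge1/2$. So for these $t$,
$$\sum_j|b_j(t)|\le4(d+1)(2s)^d|a_{00}|\le e^{\Lambda^2}|a_{00}|. \tag{16}$$

**2°. Two operators.** Define
$$(\mathcal Au)(t)=\sum_jb_j(t)\,e^{\imath\delta_j(t)}\,e^{\imath\omega j}\,u(t-j).$$
Let $\mathcal A_0$ be the same operator with $E(\imath\delta_j)$ in place of $e^{\imath\delta_j}$. Put $\tilde x_t=x_te^{-\imath(P(t)+\omega t)}$. Applying (7) to $f(t)=e^{-\imath(P(t)+\omega t)}u(t)$ gives
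$$\sum_t\tilde x_t\,(\mathcal Au)(t)=0\quad\text{for every compactly supported }u. \tag{17}$$
By the definition of the $a_{\mu\nu}$, we have $\mathcal A_0=\sum a_{\mu\nu}X^\mu Y^\nu$, where
$$(Xu)(t)=\frac{t-\tau}{Ms}\,u(t),\qquad(Yu)(t)=\frac sM\big(u(t-1)-u(t)\big).$$

**3°. A finite Neumann series.** For $p\le n$ put
$$|u|_p=\max_{j\le p}\,(s/\kappa)^j\sup|u^{(j)}| .$$
If $u$ is supported in $|t-\tau|\le2s$, then
$$|Xu|_p\le(3/M)|u|_p,\qquad|Yu|_{p-1}\le(\kappa/M)|u|_p .$$
Let $\mathcal R=I-\mathcal A_0/a_{00}$. This operator enlarges supports by at most $d$. Since $D\kappa/M=1/\Lambda$, (15) gives
$$|\mathcal Ru|_{p-d}\le\sum_{j\ge1}(j+1)\Lambda^{-j}\,|u|_p\le e^{-1}|u|_p,$$
provided $u$ is supported in $|t-\tau|\le2s-d$.

Let $u_0=w_s(\cdot-\tau)$, so that $|u_0|_n\le1$ by (4). Put $u_j=\mathcal R^ju_0$. Since $\Lambda d\le\min\{n,s\}$, the last estimate can be applied $\Lambda$ times. It gives $\sup|u_j|\le e^{-j}$ for $j\le\Lambda$.

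Put $v=\sum_{j<\Lambda}u_j$. Then $\sup|v|\le2$, and
$$u_0=u_\Lambda+\frac{(\mathcal A_0-\mathcal A)v}{a_{00}}+\frac{\mathcal Av}{a_{00}} .$$
The first term is bounded by $e^{-\Lambda}$. The second is supported in $|t-\tau|\le2s$, and by (8) and (16) it is bounded by $2e^{\Lambda^2-\Lambda^3}\le e^{-\Lambda}$. The third contributes nothing to the sum against $\tilde x$, by (17). Therefore
$$|\langle x,g_c\rangle|=\bar N^{-1/2}\Big|\sum_t\tilde x_tu_0(t)\Big|\le2e^{-\Lambda}\bar N^{-1/2}\sum_t|x_t|\le2e^{-\Lambda}\|x\| .\qquad∎$$

### Proof of Lemma 5.3

**1°. The box.** Let the tube be $(t_1,\lambda,\vartheta,\gamma)$. The box $T$ has center $t_1$. Its half-length $h_T$ is the smallest number of the form $2^aA_{l+1}/\pi$, $a\ge0$, that is at least $4\lambda$. Denote its bandwidth and window length by $\beta_T$ and $s_T$.

If $a=0$, then $\beta_T=\pi$, and we take $P_T=0$.

If $a>0$, then $h_T<8\lambda$. Expand $P'+\vartheta$ in powers of $(t-t_1)/(2h_T)$. The disc $|t-t_1|\le2h_T$ lies inside the disc $|t-t_0|\le2h$, so the moduli of the coefficients of $P'$ sum to at most $C_1l$. By (10), those of $\vartheta$ sum to at most $C_1$. Round the coefficients of $P'+\vartheta$ toward zero to multiples of $1/(m\bar N)$, and let $P_T'$ be the result. Then
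$$|P_T'-P'-\vartheta|\le1/\bar N\le\gamma\qquad\text{for }|t-t_1|\le2h_T .$$

In both cases $T=(t_1,h_T,P_T)$, with $P_T(t_1)=0$, is a box of level $l+1$.

**2°. Time localization.** Let $c=(\tau,\omega)$ be a cell of $Q$ contained in the tube. Denote the packets of $T$ by $g'_{c'}$, where $c'=(\tau',\omega')$. Since $0\preceq S_T\preceq I$,
$$\|g_c-S_Tg_c\|^2\le\sum_{c'\notin T}|\langle g_c,g'_{c'}\rangle|^2. \tag{18}$$
If the supports of $g_c$ and $g'_{c'}$ meet, then $|\tau'-t_1|\le\lambda+s+s_T\le h_T$. So only terms with $|\omega'|>\beta_T$ can be nonzero, and there are at most $\bar N^2$ of them. For $a=0$ there are none. From now on let $a>0$.

**3°. Frequency localization.** We have
$$\langle g_c,g'_{c'}\rangle=\bar N^{-1}\sum_tu(t)e^{-\imath\omega't},\qquad u(t)=w_s(t-\tau)\,w_{s_T}(t-\tau')\,e^{\imath G(t)},$$
where $G(t)=\omega t+P(t)-P_T(t)$.

By the definition of a tube and step 1°, $|G'|\le2\gamma$ on the complex disc $|t-\tau|\le2s$. Apply Cauchy's estimate on circles of radius $1/\gamma\le s$. For real $t$ with $|t-\tau|\le s$ and for $j\le n$, it gives
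$$|(e^{\imath G})^{(j)}(t)|\le e^2(n\gamma)^j .$$
Together with (4) and the Leibniz rule, this yields
$$|u^{(n)}|\le e^2\,(\kappa/s+\kappa/s_T+n\gamma)^n .$$

By (10),
$$\beta_T=\frac{A_{l+1}}{h_T}\ge\frac{\Lambda^{16}\sqrt{A_l}}{8\lambda}\ge\frac{\Lambda^6\gamma}{8C_2}.$$
Also $1/s\le\gamma$, and $1/s_T\le\Lambda^{-16}\beta_T$ by (3). Hence $\kappa/s+\kappa/s_T+n\gamma\le\beta_T/(2\pi)$.

For $\beta_T<|\omega'|\le\pi$ we have $|e^{\imath\omega'}-1|\ge2\beta_T/\pi$. Summing by parts $n$ times, we obtain
$$\Big|\sum_tu(t)e^{-\imath\omega't}\Big|\le(2s+n+1)\Big(\frac{\pi}{2\beta_T}\Big)^n\sup|u^{(n)}|\le Cs\,4^{-n}.$$
By (18), $\|g_c-S_Tg_c\|\le Cs\,4^{-n}\le e^{-\Lambda}$. Thus $c\in Q[T]$. ∎
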